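# Logarithmic de Rham–Witt forms with vanishing, beyond normal crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren proved that, on a smooth variety over a perfect field of characteristic $p$, the logarithmic de Rham–Witt $q$-forms vanishing along a divisor with simple normal crossing support are generated Nisnevich-locally by explicit symbols. We prove the same formula Zariski-locally, on every regular $\mathbb F_p$-scheme, and for every divisor whose support has simple normal crossings in codimension $\le q+1$. This bound is optimal for all $p$, all $q$ and all Witt lengths. We also give a structure theorem for finite families of monomial subschemes of any codimension. We deduce the Bloch–Kato–Gabber isomorphism for two classes of singular, possibly non-reduced local rings. Finally, we prove an integral structure theorem in Milnor $K$-theory, which holds Nisnevich-locally but not Zariski-locally.

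## 1. Introduction

Throughout, $n,q\ge1$. Let $X$ be a regular $\mathbb F_p$-scheme, and let $D=\sum r_jD_j$ be an effective divisor, with distinct prime divisors $D_j$ and $r_j\geq1$. Following Ren–Rülling [RR], put
$$W_n\Omega^q_{(X,-D),\log}=\ker\Big(W_n\Omega^q_{X,\log}\to\bigoplus_jW_n\Omega^q_{r_jD_j}\Big).$$
Let $u_s:U_s\hookrightarrow X$ be the complement of those $D_j$ with $p^{s+1}\nmid r_j$. We study the formula
$$W_n\Omega^q_{(X,-D),\log}=\sum_{s=0}^{n-1}p^s\operatorname{dlog}\Big(\ker\big(\mathcal O_X^\times\to\mathcal O^\times_{\lceil D/p^s\rceil}\big)\otimes(u_{s*}\mathcal O^\times_{U_s})^{\otimes(q-1)}\Big).\tag{1}$$
For a local ring $A$, we write $K_q(A)$ for the improved Milnor $K$-group of Gabber and Kerz.

### Previous results

Ren [Re, Theorem 1.1] proves (1) on $X_{\rm Nis}$, when $X$ is smooth of finite type over a perfect field and $D_{\rm red}$ has simple normal crossings (SNC) everywhere. This builds on work of Kato [Ka] and of Jannsen–Saito–Zhao [JSZ, Proposition 1.2.3]. The more recent work of Krishna–Majumder [KM] allows regular $F$-finite schemes, but it concerns a different filtration and also assumes SNC support.

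For general subschemes, the known comparisons with symbols are isomorphisms of pro-systems over all thickenings. They are due to Morrow [Mo], Gupta–Krishna [GK] and Lüders–Morrow [LM]. For a single local ring, the Bloch–Kato–Gabber isomorphism $K_q(A)/p^n\cong W_n\Omega^q_{A,\log}$ is known when $A$ is regular ([BK], [Mo, Theorem 5.1]), and more generally when $A$ is Cartier smooth [LM].

### New results

**Theorem A.**

1. *Let $X$ be any regular $\mathbb F_p$-scheme. Suppose that $D_{\rm red}$ is SNC at every point of $X$ of codimension $\le q+1$. Then (1) holds on $X_{\rm Zar}$, and also on $X_{\rm Nis}$ and $X_{\text{ét}}$.*
2. *For all $p,q,n$ there is a reduced hyperplane arrangement in $\mathbb A^{q+1}_{\overline{\mathbb F}_p}$ that is SNC at every point of codimension $\le q$, and for which (1) fails in all three topologies.*

For example, when $N\ge q+2$, part 1 applies to generic central hyperplane arrangements in $\mathbb A^N$ and to isolated hypersurface singularities in $\mathbb A^N$, with arbitrary multiplicities.

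Theorem A(1) follows from a local theorem that also covers subschemes of higher codimension. To state it, let $\Lambda$ be the exterior algebra over $\mathbb Z$ on $\epsilon_1,\dots,\epsilon_e$. It has the basis $\epsilon_S$, for $S\subset[e]=\{1,\dots,e\}$. Let $\mathbf 1_S\in\mathbb N^e$ be the indicator vector of $S$. For $a\in\mathbb N^e$, let $\Lambda_a$ be the subalgebra generated by the $\epsilon_i$ with $a_i>0$. We also write $a$ for $\sum a_i\epsilon_i$. A bar denotes reduction modulo $p$.

Let $I\subset\mathbb F_p[T_1,\dots,T_e]$ be a nonzero proper monomial ideal. Call $S$ *$(s,a)$-admissible* if $p^sa-\mathbf 1_S\in\mathbb N^e$ and $T^{p^sa-\mathbf 1_S}\in I$. Put
$$\Theta^s_a(I)=\operatorname{span}_{\mathbb F_p}\{\epsilon_S,\ a\wedge\epsilon_S\ :\ S\text{ is }(s,a)\text{-admissible}\}\subset\bar\Lambda_a .$$
For a nonempty finite family $(I_j)$ of such ideals, put $\Theta_a^s=\bigcap_j\Theta^s_a(I_j)$.

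Let $(R,\mathfrak m)$ be a regular local $\mathbb F_p$-algebra with fraction field $L$, and let $t_1,\dots,t_e\in\mathfrak m\setminus\{0\}$. We form $I_jR$ via $T_i\mapsto t_i$. Define an additive map $\tau:\Lambda\to K_*(L)$ by
$$\tau(\epsilon_S)=\{t_{i_1},\dots,t_{i_k}\}\qquad\text{for }S=\{i_1<\dots<i_k\}.$$
Let $M_*\subset K_*(L)$ be the graded subgroup generated by the elements
$$p^s\{1+t^ax\}\,\tau(\theta)\,\kappa,\tag{2}$$
where $s\ge0$, $\Theta^s_a\ne0$, $\theta\in\Lambda_a$, $\bar\theta\in\Theta^s_a$, $x\in R$ and $\kappa\in K_*(R)$.

We say that $(\mathrm{SNC}_c)$ holds if, for each prime $\mathfrak p$ of height $\le c$, the $t_i$ lying in $\mathfrak p$ form part of a regular system of parameters of $R_{\mathfrak p}$.

**Theorem B.** *Assume one of the following.*

* **(M)** *The $t_i$ form part of a regular system of parameters, and the family $(I_j)$ is arbitrary.*
* **(D)** *Condition $(\mathrm{SNC}_{q+1})$ holds, and $I_j=(T_j^{r_j})$ for $j\in[e]$.*

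*Then $M_q\subset\ker\big(K_q(R)\to\bigoplus_jK_q(R/I_jR)\big)$, and*
$$\ker\Big(K_q(R)\xrightarrow{\operatorname{dlog}}\bigoplus_jW_n\Omega^q_{R/I_jR}\Big)=M_q+p^nK_q(R).$$
*In particular, $\ker\big(W_n\Omega^q_{R,\log}\to\bigoplus_jW_n\Omega^q_{R/I_jR}\big)=\operatorname{dlog}M_q$.*

**Corollary C.** *Let $R$ be a regular local $\mathbb F_p$-algebra, $J\subset\mathfrak m$ an ideal, and $A=R/J$. Suppose that either*

* *$J$ is generated by monomials in a regular system of parameters, or*
* *$J=(f^r)$, where $R/(f)$ is regular in codimension $\le q$.*

*Then $\operatorname{dlog}:K_q(A)/p^n\to W_n\Omega^q_{A,\log}$ is an isomorphism, and*
$$\ker(W_n\Omega^q_{R,\log}\to W_n\Omega^q_A)=\operatorname{dlog}\big((1+J)\otimes(R^\times)^{\otimes(q-1)}\big).$$

In particular, this gives generators of the Gupta–Krishna sheaf $\ker(W_n\Omega^q_{X,\log}\to W_n\Omega^q_D)$ for each fixed $D$ with SNC support.

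**Theorem D.** *In case (M), if $R$ is henselian, then*
$$M_q=\ker\Big(K_q(R)\to\bigoplus_jK_q(R/I_jR)\Big).$$
*Without the henselian hypothesis this fails, already for $q=2$ and a reduced SNC divisor on a smooth surface.*

For divisors, $M_q$ is the integral version of the sum in (1); see Lemma 3.5. Ren proposed a sum of this shape as the definition of Milnor $K$-theory with vanishing, and Theorem D identifies it as a kernel. For reduced SNC divisors on smooth varieties, the henselian statement is due to Rülling–Saito [RS, Proposition 2.10].

### Method

As in [Ka], [JSZ] and [Re], we approximate a logarithmic form by symbols. The induction on $n$ follows [JSZ] and [Re]. We reduce each approximation step to a linear statement about exact forms. That statement follows from a homotopy formula on the SNC locus, and a depth estimate extends it across the remaining points. The pro-isomorphism of Lüders–Morrow then ends the approximation after finitely many steps, which makes the result Zariski-local.

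## 2. Results used

We write $\Omega_R=\bigoplus_i\Omega^i_{R/\mathbb F_p}$.

**(F1) Milnor $K$-theory** [Ke, §1, Proposition 10, Theorem 13]. For a local ring $A$, the ring $K_*(A)$ is graded-commutative and generated by $A^\times$. Its formation commutes with filtered colimits. The group $K_2(A)$ is Quillen's $K_2$. The group $K_q(A)$ is the naive Milnor $K$-group if the residue field is infinite or larger than a bound depending only on $q$.

A finite étale extension $A\to A'$ of local rings has a norm map, whose composite with $K_q(A)\to K_q(A')$ is multiplication by the degree. These norms are compatible with base change among local $A$-algebras $B$ for which $B\otimes_AA'$ is local.

For a regular local $\mathbb F_p$-algebra $R$, the map $K_*(R)\to K_*(\operatorname{Frac}R)$ is injective. Hence $K_*(R)$ has no $p$-torsion, by [Iz].

We will use the following consequence. Let $\pi:R\to R'$ be a homomorphism of regular local $\mathbb F_p$-algebras. If $z\in K_*(R)$ is a sum of symbols with entries in $R\setminus\ker\pi$, then $\pi(z)$ is obtained by applying $\pi$ to the entries. To see this, compute in $K_*(R_{\ker\pi})$.

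**(F2) Logarithmic forms** ([Mo, Corollary 4.2], [LM, §1.1]). For every local $\mathbb F_p$-algebra $A$, the map $\operatorname{dlog}_n:K_q(A)\to W_n\Omega^q_{A,\log}$ is well defined and surjective.

**(F3) The pro Bloch–Kato–Gabber theorem** [LM, Theorem 5.5]. Let $R$ be an $F$-finite regular local $\mathbb F_p$-algebra and $\mathfrak a\subset\mathfrak m$ an ideal. Then
$$\{K_q(R/\mathfrak a^k)/p\}_k\to\{\Omega^q_{R/\mathfrak a^k,\log}\}_k$$
is an isomorphism of pro-groups. So there is a $k$ with the following property: if $z\in K_q(R)$ and $\operatorname{dlog}_1z\in\mathfrak a^k\Omega^q_R$, then $z$ vanishes in $K_q(R/\mathfrak a)/p$.

**(F4) De Rham–Witt complexes** ([Il, I], [BMS, §10]). The kernel of $W_n\Omega_A\to W_n\Omega_{A/J}$ is the differential graded ideal generated by $W_n(J)$. If $A\to B$ is ind-étale, then $W_n(B)$ is flat over $W_n(A)$, and
$$W_n(B)\otimes_{W_n(A)}W_m\Omega_{A/J}=W_m\Omega_{B/JB}\qquad(m\le n).$$
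The functor $W_n\Omega$ commutes with filtered colimits. For regular rings we use the map $\underline p^s:\Omega\to W_{s+1}\Omega$, given by lifting and multiplying by $p^s$.

**(F5) Popescu's theorem** [St, Tag 07GC]. Call a local ring of a smooth $\mathbb F_p$-scheme *essentially smooth*. Every regular local $\mathbb F_p$-algebra is a filtered colimit of essentially smooth local rings along local homomorphisms.

## 3. Symbols

For a proper ideal $J$ of a local ring $A$, let $K_*(A,J)$ be the ideal of $K_*(A)$ generated by $1+J$. For naive Milnor $K$-theory, the next lemma is [KS, Lemma 1.3.1].

**Lemma 3.1.** $K_q(A,J)=\ker(K_q(A)\to K_q(A/J))$.

*Proof.* For large residue fields this holds because units and Steinberg relations lift from $A/J$ to $A$.

Suppose the residue field is finite. The ring $B=A\times_{A/J}A$ is a local $A$-algebra. Since $K_q(B)$ is generated by symbols,
$$K_q(A,J)=(\mathrm{pr}_{1*}-\mathrm{pr}_{2*})K_q(B).$$
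Let $A'$ be a local finite étale $A$-algebra of degree $\ell$. Then $B\otimes_AA'=A'\times_{A'/JA'}A'$. So, by compatibility with base change, the norm maps $K_q(A',JA')$ into $K_q(A,J)$.

If $z$ is in the kernel and $\ell$ is large, then $z$ maps into $K_q(A',JA')$. Hence $\ell z\in K_q(A,J)$. Now take two coprime large values of $\ell$. ∎

In the rest of this section, $R$, $t_i$ and $I_j$ are as in the definition of $M_*$. We assume neither (M) nor (D).

We use a standard identity of Dennis–Stein type; compare [RS, Lemma 2.7]. For $f,b\in\mathfrak m$ with $b\neq0$,
$$\Big\{1+fb,\ -\frac{b(1+f)}{1-b}\Big\}=\{1-b,\,1+f\}\quad\text{in }K_2(L).\tag{3}$$
It is the relation $\{w,1-w\}=0$ for $w=(1+fb)/(1-b)$, simplified using $\{1-b,b\}=\{1-b,-(1-b)\}=0$.

**Lemma 3.2.** *For $f\in\mathfrak m$ and $b_1,\dots,b_k\in R\setminus\{0\}$,*
$$\{1+fb_1\cdots b_k,\,b_1,\dots,b_k\}\in K_{k+1}(R,fR).$$

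*Proof.* For $k=1$ this is clear if $b_1$ is a unit, and follows from (3) otherwise. In general, this case gives $\{1+fb_1\cdots b_k,b_1\}\in K_2(R,fb_2\cdots b_kR)$. Conclude by induction on $k$, applied to multiples of $f$. ∎

**Lemma 3.3.**

1. *$\Theta^s_a(I)\neq0$ if and only if $T^{p^sa}\in I$. In that case $1\in\Theta^s_a(I)$, and every $S\subset\operatorname{supp}a$ is $(s+1,a)$-admissible.*
2. *$\Theta^s_a(I)$ is stable under $a\wedge-$ and under the contractions $\iota_i$ defined by $\iota_i(\epsilon_k)=\delta_{ik}$.*
3. *If $a\le b$, then $\Theta^s_a(I)\subset\Theta^s_b(I)$.*

*Proof.* Subsets of admissible sets are admissible. Also $p^{s+1}a-\mathbf 1_S\ge p^sa$ for $S\subset\operatorname{supp}a$. This gives part 1. Part 2 follows from $\iota_i(a\wedge\epsilon_S)=a_i\epsilon_S-a\wedge\iota_i\epsilon_S$.

For part 3, let $S$ be $(s,a)$-admissible. Then $S$ is $(s,b)$-admissible, and so is $S\cup\{i\}$ whenever $b_i>a_i$. Now write $a\wedge\epsilon_S=b\wedge\epsilon_S-(b-a)\wedge\epsilon_S$. ∎

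**Lemma 3.4.**

1. *$M_*\subset K_*(R,I_jR)$ for each $j$.*
2. *If $a\ne0$, $x\in R$ and $\theta\in\Lambda_a$, then $\{1+t^ax\}\tau(\theta)\in K_*(R)$.*

*Proof.* (1) Put $I=I_j$. If $S$ is $(k,a)$-admissible, Lemma 3.2 gives, for all $x\in R$,
$$p^k\{1+t^ax\}\tau(\epsilon_S)=\{1+t^{p^ka}x^{p^k}\}\tau(\epsilon_S)\in K_*(R,IR).\tag{4}$$
For $x\neq0$ it also gives
$$\{1+t^ax,t^a\}=-\{1+t^ax,-x\}\in K_2(R,t^aR).$$
Since $\{t_i,t_i\}=\{-1,t_i\}$, the element $\tau(a\wedge\epsilon_S)$ differs from $\{t^a\}\tau(\epsilon_S)$ by a multiple of $\{-1\}\tau(\epsilon_S)$. So (4) implies $p^k\{1+t^ax\}\tau(a\wedge\epsilon_S)\in K_*(R,IR)$.

Now consider a generator (2). By Lemma 3.3(1), $p^s\theta$ is an integral combination of elements $p^k\epsilon_S$ and $p^ka\wedge\epsilon_S$, where $k\in\{s,s+1\}$ and $S$ is $(k,a)$-admissible. This proves part 1.

(2) After changing $x$, we may assume that all $a_i\le1$. Choose $i$ with $a_i=1$. Then $\Theta^0_a((T_i))=\bar\Lambda_a$, and part 1 applies to the single ideal $(T_i)$. ∎

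**Lemma 3.5.** *Suppose $I_j=(T_j^{r_j})$ for $j\in[e]$. Put*
$$\rho(s)=(\lceil r_j/p^s\rceil)_j,\qquad S_s=\{j:p^{s+1}\nmid r_j\}.$$
*Then $\Theta^s_a\ne0$ if and only if $a\ge\rho(s)$. In that case $\Theta^s_a$ is spanned by the $\epsilon_Q$ with $a\ge\rho(s)+\mathbf 1_{Q\setminus S_s}$.*

*If the $t_j$ are prime elements and $R_s=R[t_j^{-1}:j\in S_s]$, then*
$$M_q=\sum_{s\ge0}p^s\{1+t^{\rho(s)}R,\,R_s^\times,\dots,R_s^\times\}.\tag{5}$$

*Proof.* The nonvanishing criterion follows from Lemma 3.3(1). Let $a\geq\rho(s)$.

If $p^sa_j>r_j$, then $\Theta^s_a(I_j)=\bar\Lambda$. If $p^sa_j=r_j$, the admissible sets are those not containing $j$. Then $\Theta^s_a(I_j)=\bar\Lambda$ if $p\nmid a_j$, and otherwise $\Theta^s_a(I_j)$ is spanned by the $\epsilon_Q$ with $j\notin Q$. This last case occurs exactly when $j\notin S_s$ and $a_j=\rho(s)_j$. Intersecting over $j$ gives the description of $\Theta^s_a$.

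The inclusion $\supset$ in (5) follows, since $R_s^\times$ is generated by $R^\times$ and the $t_j$ with $j\in S_s$.

Conversely, $p\{1+t^ax\}=\{1+t^{pa}x^p\}$, and $pa\geq\rho(s)+\mathbf 1_{[e]}$ when $a\ge\rho(s)$. So $M_*$ is generated by the elements $p^s\{1+t^ax\}\tau(\epsilon_Q)\kappa$ with $a\ge\rho(s)+\mathbf 1_{Q\setminus S_s}$. Lemma 3.2 replaces the entries $t_j$ with $j\in Q\setminus S_s$ by units, while keeping the first entry in $1+t^{\rho(s)}R$. ∎

### The associated differential ideals

We map $\bar\Lambda$ to $\Omega_L$ by $\epsilon_i\mapsto\operatorname{dlog}t_i$. Fix $s\geq0$, and put $\Sigma=\{a:\Theta^s_a\ne0\}$. Let $\Sigma_m$ be the set of sums of $m$ elements of $\Sigma$. Define
$$\mathfrak a=(t^a:a\in\Sigma)\subset\mathfrak m,\qquad \mathcal J_m=\sum_{a\in\Sigma_m}t^a\,\Theta^s_a\wedge\Omega_R\subset\Omega_R\quad(m\ge1).$$
These objects depend on $s$. By Lemma 3.3,
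$$d\mathcal J_m\subset\mathcal J_m,\qquad\mathfrak a\mathcal J_m\subset\mathcal J_{m+1}\subset\mathcal J_m.\tag{6}$$
Moreover,
$$\mathcal J_m\subset\mathfrak a^{m-e}\Omega_R\qquad(m\ge e),\tag{7}$$
because at most $e$ of the $m$ summands of $a$ are needed to cancel the poles of $\epsilon_S$.

For $S\subset[e]$, put $\Omega_R\langle S\rangle=\sum_{Q\subset S}\epsilon_Q\wedge\Omega_R$. In the situation of Lemma 3.5,
$$\mathcal J_1=t^{\rho(s)}\Omega_R\langle S_s\rangle,\qquad\mathcal J_m=t^{m\rho(s)}\Omega_R\langle[e]\rangle\quad(m\ge2).\tag{8}$$

## 4. Two computations in coordinates

In this section $R$ is a regular local ring with *coordinates* $t_1,\dots,t_N$, where $N\ge e$. This means that the map $P=\mathbb F_p[T_1,\dots,T_N]\to R$ is ind-étale. If $R$ is essentially smooth, any part of a regular system of parameters can be completed by units to a system of coordinates. We extend the notation $\epsilon_S$ and $\Lambda_a$ to $N$ variables.

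The first computation is the homotopy familiar from the proof of the Cartier isomorphism. Let $\iota_i$ be contraction with $t_i\,\partial/\partial t_i$, and put
$$\mathcal L_i=d\iota_i+\iota_id,\qquad\Pi=\prod_{i=1}^N(1-\mathcal L_i^{p-1}).$$

**Lemma 4.1.** *Let $\mathcal C\subset\Omega_R$ be a graded subgroup stable under $d$ and all $\iota_i$.*

1. *$\Pi\mathcal C$ consists of the forms in $\mathcal C$ of the shape $\sum_Qg_Q^p\epsilon_Q$ with $g_Q\in L$.*
2. *If $\omega\in\mathcal C$ is closed, then $\omega-\Pi\omega\in d\mathcal C$.*
3. *$\mathcal C\cap d\Omega_R=d\mathcal C$.*

*Proof.* We have $\mathcal L_i(g\epsilon_Q)=t_i(\partial g/\partial t_i)\epsilon_Q$. So the $\mathcal L_i$ commute with each other and satisfy $\mathcal L_i^p=\mathcal L_i$. They also commute with $d$. Thus $\Pi$ is a projector onto their common kernel, and it preserves $\mathcal C$. This gives part 1.

Write $1-\Pi=\sum_i\mathcal L_i\phi_i$, where the $\phi_i$ are polynomials in the $\mathcal L_k$. For closed $\omega$ we get $\omega-\Pi\omega=d\sum_i\iota_i\phi_i\omega$. This gives part 2.

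Finally, $\Pi d=d\Pi=0$ on $\Omega_R$ by part 1. So part 2 implies part 3. ∎

For SNC divisors, the next lemma is contained in [RR, Lemma 8.11].

**Lemma 4.2.** *Let $\omega\in\Omega_R$. If $\underline p^s\omega$ vanishes in $W_{s+1}\Omega_{R/I_jR}$ for every $j$, then $\omega\in\mathcal J_1$.*

*Proof.* By (F4), the module of such $\omega$ is generated over $R$ by the corresponding module for $P$. So we compute over $P$.

We use the description by integral forms [Il, I.2.1–2.5]:
$$W_{s+1}\Omega_P=E/(V^{s+1}E+dV^{s+1}E),\qquad E=\bigoplus_{b\in\mathbb N[1/p]^N}E_b .$$
Here $E_b$ consists of the forms $T^b\theta$ such that both $\theta$ and $b\wedge\theta$ lie in $\Lambda_b\otimes\mathbb Z_p$. The operators are
$$d(T^b\theta)=T^b\,b\wedge\theta,\qquad V(T^b\theta)=pT^{b/p}\theta,$$
and the Teichmüller lift $[T^c]$ corresponds to $T^c$. For $b\in\mathbb N^N$, the weight $b$ part of $W_{s+1}\Omega_P$ is therefore $T^b\Lambda_b/p^{s+1}$. The map $\underline p^s$ sends $T^b\bar\theta$ to $p^sT^b\theta$.

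Fix $I=I_j$. The ideal $W_{s+1}(IP)$ is additively generated by the elements $V^k[T^c]=p^kT^{c/p^k}$ with $k\le s$ and $T^c\in IP$. So the kernel of $W_{s+1}\Omega_P\to W_{s+1}\Omega_{P/IP}$ is graded by weight. It is spanned by the products $p^kT^{c/p^k}\xi$, with $\xi\in E$, and their differentials.

If such a product has weight $b\in\mathbb N^N$, then $\xi$ involves only those $\epsilon_Q$ with $Q\subset\operatorname{supp}(p^kb-c)$. For these, $p^kb-\mathbf 1_Q\geq c$. Hence the weight $b$ part of the kernel lies in the span of the elements
$$p^kT^b\epsilon_Q,\quad p^kT^b\,b\wedge\epsilon_Q\qquad\text{with }k\le s\text{ and }T^{p^kb-\mathbf 1_Q}\in IP.\tag{9}$$

Write $b=(a,a')\in\mathbb N^e\times\mathbb N^{N-e}$, and suppose that $p^sT^b\theta$ lies in this span. We claim that
$$\bar\theta\in\Theta^s_a(I)\otimes\bar\Lambda_{a'}.$$
If $T^{p^ka}\in I$ for some $k<s$, the right side is all of $\bar\Lambda_b$ by Lemma 3.3(1). Otherwise only $k=s$ occurs in (9). Then $\bar\theta$ is a combination of elements $\epsilon_Q$ and $b\wedge\epsilon_Q$, where $Q\subset\operatorname{supp}b$ and $Q\cap[e]$ is $(s,a)$-admissible. These lie in $\Theta^s_a(I)\otimes\bar\Lambda_{a'}$, which proves the claim.

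Intersecting over $j$, each weight component of $\omega$ lies in
$$T^b(\Theta^s_a\otimes\bar\Lambda_{a'})\subset T^a\Theta^s_a\wedge\Omega_P.\qquad∎$$

## 5. Extension across the non-SNC locus

In this section $R$ is essentially smooth. In Lemmas 5.1 and 5.2 we assume $(\mathrm{SNC}_{q+1})$.

Let $X^\circ\subset\operatorname{Spec}R$ be the open set of primes $\mathfrak p$ such that the $t_i\in\mathfrak p$ form part of a regular system of parameters of $R_\mathfrak p$. Its complement has codimension at least $q+2$. Since $R$ is regular,
$$H^0(X^\circ,\mathcal O)=R,\qquad H^k(X^\circ,\mathcal O)=0\quad(1\le k\le q).\tag{10}$$
We write $\Omega^i\langle S\rangle$ for the sheaf associated with $\Omega^i_R\langle S\rangle$.

**Lemma 5.1.** *Let $S\subset[e]$ and $0\le i\le q$. Then*
$$H^0(X^\circ,\Omega^i\langle S\rangle)=\Omega^i_R\langle S\rangle,\qquad H^k(X^\circ,\Omega^i\langle S\rangle)=0\quad(1\le k\le q-i).$$

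*Proof.* Let $A=R^S$, with basis $v_j$, and let $B=\Omega^1_R\oplus R^S$. Both modules are finite free. Map $A\to B$ by $v_j\mapsto(dt_j,-t_jv_j)$. Map $B\to\Omega^1_R\langle S\rangle$ by the inclusion on $\Omega^1_R$ and by $v_j\mapsto\epsilon_j$. On $X^\circ$ this gives an exact sequence of vector bundles
$$0\to A\to B\to\Omega^1\langle S\rangle\to0.$$
The associated Koszul complex is a resolution on $X^\circ$,
$$0\to F_i\to\dots\to F_0\to\Omega^i\langle S\rangle\to0,\qquad F_l=\Gamma^l(A)\otimes\textstyle\bigwedge^{i-l}B,$$
where $\Gamma^l$ denotes divided powers. All $F_l$ are free.

If $1\le k\le q-i$, then (10) gives $H^{k+l}(X^\circ,F_l)=0$ for $0\le l\le i$. This proves the vanishing. Likewise $H^l(X^\circ,F_l)=0$ for $1\le l\le i$. So $\bigwedge^iB=H^0(X^\circ,F_0)$ surjects onto $H^0(X^\circ,\Omega^i\langle S\rangle)$. Its image is $\Omega^i_R\langle S\rangle$. ∎

**Lemma 5.2.** *Let $S\subset[e]$ and $a\in\mathbb N^e$, with all $a_j\ge1$ and with $p\mid a_j$ for $j\notin S$. Put $\mathcal C=t^a\Omega_R\langle S\rangle$. Then $\mathcal C^q\cap d\Omega_R^{q-1}=d\mathcal C^{q-1}$.*

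*Proof.* The assumptions make $\mathcal C$ a subcomplex of $\Omega_R$. Regard it as a complex of sheaves on $X^\circ$, with sheaves of cycles $\mathcal Z^i$ and boundaries $\mathcal B^i$. We first show that the Cartier operator $C$ gives exact sequences
$$0\to\mathcal B^i\to\mathcal Z^i\xrightarrow{C}t^{\lceil a/p\rceil}\Omega^i\langle S\rangle\to0.\tag{11}$$

Work at a point of $X^\circ$. Discard the $t_j$ that are units there, and complete the others by units to coordinates. The stalk of $\mathcal C$ is free on the forms $t^{a+\mathbf 1_{Q\setminus S}}\epsilon_Q$, and it is stable under all $\iota_k$. By Lemma 4.1(3), the kernel of $C$ on $\mathcal Z^i$ is $\mathcal B^i$.

By Lemma 4.1(1) and (2), the image of $C$ consists of the forms $\sum g_Q\epsilon_Q$ such that $g_Q^p$ is divisible by $t^{a+\mathbf 1_{Q\setminus S}}$. We have unique factorization, and $p\mid a_j$ for $j\notin S$. So this condition says that $g_Q$ is divisible by $t^{\lceil a/p\rceil+\mathbf 1_{Q\setminus S}}$. This proves (11).

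Next we show, by induction on $i$, that
$$H^k(X^\circ,\mathcal Z^i)=0\qquad\text{for }k\ge1,\ k+i\le q.$$
By (11) and Lemma 5.1, it suffices to show that $H^k(X^\circ,\mathcal B^i)=0$. For $i=0$ we have $\mathcal B^0=0$. For $i>0$, use the exact sequence
$$H^k(X^\circ,\mathcal C^{i-1})\to H^k(X^\circ,\mathcal B^i)\to H^{k+1}(X^\circ,\mathcal Z^{i-1}).$$
The left term vanishes by Lemma 5.1, and the right term by induction.

In particular $H^1(X^\circ,\mathcal Z^{q-1})=0$. An element of $\mathcal C^q\cap d\Omega^{q-1}_R$ is a section of $\mathcal B^q$ over $X^\circ$, by (11). It therefore has a primitive in $H^0(X^\circ,\mathcal C^{q-1})$. By Lemma 5.1, this group is $t^a\Omega_R^{q-1}\langle S\rangle$. ∎

**Proposition 5.3.** *Let $R$ be essentially smooth, assume (M) or (D), and fix $s\geq0$.*

1. *$\mathcal J^q_m\cap d\Omega^{q-1}_R=d\mathcal J_m^{q-1}$ for all $m\ge1$.*
2. *If $\omega\in\Omega^q_R$ and $\underline p^s\omega$ vanishes in every $W_{s+1}\Omega^q_{R/I_jR}$, then $\omega\in\mathcal J_1^q$.*

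*Proof.* In case (M), complete the $t_i$ to coordinates. By Lemma 3.3(2), $\mathcal J_m$ is stable under $d$ and all $\iota_i$. So Lemmas 4.1(3) and 4.2 give the two assertions.

In case (D), part 1 follows from (8) and Lemma 5.2. For part 2, apply Lemma 4.2 to $R_\mathfrak p$ and the $t_j\in\mathfrak p$, for each $\mathfrak p\in X^\circ$ that contains some $t_j$. By (8), $\omega$ is then a section of $t^{\rho(s)}\Omega^q\langle S_s\rangle$ over $X^\circ$. Lemma 5.1 gives $\omega\in\mathcal J^q_1$. ∎

## 6. Proof of the structure theorems

**Proposition 6.1.** *Let $R$ be essentially smooth, assume (M) or (D), and fix $s\geq0$. If $z\in K_q(R)$ and $\operatorname{dlog}_1z\in\mathcal J_1$, then $p^sz\in M_q+p^{s+1}K_q(R)$.*

*Proof.* Let $G$ be the group generated by the elements $\{1+t^ax\}\tau(\theta)\kappa$ of degree $q$, where $a\in\Sigma$, $\theta\in\Lambda_a$, $\bar\theta\in\Theta^s_a$, $x\in R$ and $\kappa\in K_*(R)$. Then $G\subset K_q(R)$ by Lemma 3.4(2), and $p^sG\subset M_q$.

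The identity $1+f+g=(1+f)(1+g/(1+f))$ shows that $1+\mathfrak a$ is generated by the elements $1+t^ax$ with $a\in\Sigma$. Since $1\in\Theta^s_a$ for such $a$, we have $K_q(R,\mathfrak a)\subset G$.

*Claim. If $z\in K_q(R)$ and $\omega=\operatorname{dlog}_1z\in\mathcal J_m$, then $\operatorname{dlog}_1(z-g)\in\mathcal J_{m+1}$ for some $g\in G$.*

Since $R$ is local, $\Omega_R$ is spanned over $R$ by products of logarithmic differentials of units. So we can write
$$\omega=\sum_kt^{a_k}x_k\,\theta_k\wedge\eta_k,$$
where $a_k\in\Sigma_m$, $x_k\in R$, $\theta_k\in\Theta^s_{a_k}$, and each $\eta_k$ is such a product. The inverse Cartier operator sends $\omega$ to the class in $\Omega^q_R/d\Omega^{q-1}_R$ of
$$\omega'=\sum_kt^{pa_k}x_k^p\,\theta_k\wedge\eta_k\in\mathfrak a\mathcal J_m\subset\mathcal J_{m+1}.$$
Since $\omega$ is logarithmic, $\omega-\omega'$ is exact. By Proposition 5.3(1), $\omega-\omega'=d\beta$ with $\beta\in\mathcal J^{q-1}_m$.

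Write $\beta=\sum_lf_l\,\vartheta_l\wedge\zeta_l$ in the same way, with $f_l=t^{b_l}y_l$, $b_l\in\Sigma_m$ and $\vartheta_l\in\Theta^s_{b_l}$. There is $g\in G$ with
$$\operatorname{dlog}_1g=\sum_l\operatorname{dlog}(1+f_l)\wedge\vartheta_l\wedge\zeta_l.$$
The forms $\vartheta_l$ and $\zeta_l$ are closed, so (6) gives
$$d\beta-\operatorname{dlog}_1g=\sum_l\frac{f_l}{1+f_l}\,d(f_l\,\vartheta_l\wedge\zeta_l)\in\mathfrak a\mathcal J_m\subset\mathcal J_{m+1}.$$
This proves the claim.

Choose $k$ as in (F3). By (7), finitely many applications of the claim give $g\in G$ with $\operatorname{dlog}_1(z-g)\in\mathfrak a^k\Omega^q_R$. By (F3) and Lemma 3.1,
$$z-g\in K_q(R,\mathfrak a)+pK_q(R)\subset G+pK_q(R).$$
Multiply by $p^s$. ∎

To pass to arbitrary regular rings, we need one more lemma.

**Lemma 6.2.** *Let $R'\to R$ be a local homomorphism of regular local rings, and let $t_1,\dots,t_e$ lie in the maximal ideal of $R'$. If their images in $R$ satisfy $(\mathrm{SNC}_c)$, then they satisfy $(\mathrm{SNC}_c)$ in $R'$.*

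*Proof.* Let $\mathfrak q\subset R'$ be a prime of height $\le c$. By [AFH, Theorem 1.1], the map $R'\to\widehat R$ factors as $R'\to R''\twoheadrightarrow\widehat R$, where $R'\to R''$ is flat and local with regular closed fibre. Then $R''$ is regular, and
$$\dim R''/\mathfrak qR''=\dim R''-\operatorname{ht}\mathfrak q.$$
The kernel of $R''\to\widehat R$ is generated by $\dim R''-\dim R$ elements. Hence $\dim R/\mathfrak qR\ge\dim R-c$. So there is a prime $\mathfrak p\supset\mathfrak qR$ of height $\le c$.

Let $\mathfrak q'\supset\mathfrak q$ be the preimage of $\mathfrak p$. The $t_i\in\mathfrak q'$ are linearly independent in the cotangent space of $R_\mathfrak p$, and hence in that of $R'_{\mathfrak q'}$. So the SNC condition holds at $\mathfrak q'$. It therefore holds at the generization $\mathfrak q$. ∎

**Proof of Theorem B.** Lemma 3.4(1) gives the first assertion and the inclusion $\supset$.

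Let $z\in K_q(R)$ vanish in all $W_n\Omega^q_{R/I_jR}$. Write $R=\varinjlim R_\lambda$ as in (F5). The $t_i$, the class $z$ and its vanishing all descend to some $R_\lambda$. Hypothesis (M) descends, because independence in the cotangent space does. Hypothesis (D) descends by Lemma 6.2. By (F1), the group $M_q$ for $R_\lambda$ maps into the group $M_q$ for $R$. So we may assume that $R$ is essentially smooth.

We show by induction on $s\le n$ that $z\in M_q+p^sK_q(R)$. The case $s=0$ is trivial. Suppose that $s<n$ and $z=\mu+p^sz'$ with $\mu\in M_q$. Then
$$\underline p^s\operatorname{dlog}_1z'=\operatorname{dlog}_{s+1}(z-\mu)$$
vanishes in every $W_{s+1}\Omega^q_{R/I_jR}$. Proposition 5.3(2) gives $\operatorname{dlog}_1z'\in\mathcal J_1$. Proposition 6.1 then gives $p^sz'\in M_q+p^{s+1}K_q(R)$, which completes the induction.

The last assertion of the theorem follows from (F2). ∎

**Proof of Theorem A(1).** We check Zariski stalks. At a point outside $D$, the formula is (F2). At a point $x\in D$, let $t_1,\dots,t_e\in\mathcal O_{X,x}$ be equations of the components through $x$. They are prime elements and satisfy $(\mathrm{SNC}_{q+1})$. So the formula follows from case (D) of Theorem B and from (5). The terms with $s\ge n$ are killed by $\operatorname{dlog}_n$.

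Each $D_j$ is Cohen–Macaulay and regular in codimension one, and hence normal. So its pullback to an étale $X$-scheme is the disjoint union of its irreducible components. Applying the Zariski statement to all étale $X$-schemes gives the Nisnevich and étale statements. ∎

**Proof of Corollary C.** The case $J=0$ is the Bloch–Kato–Gabber theorem for $R$. Otherwise apply Theorem B to a single ideal, using (M) in the first case and (D) with $t_1=f$ in the second. Since $M_q\subset K_q(R,J)$, we get
$$\ker(K_q(R)\to W_n\Omega^q_A)=K_q(R,J)+p^nK_q(R).$$
Both assertions now follow from Lemma 3.1 and (F2). ∎

## 7. Optimality

**Proof of Theorem A(2).** Let $X=\mathbb A^{q+1}_{\overline{\mathbb F}_p}$, with coordinates $x_0,\dots,x_q$. Let $R$ be the henselization of $\mathcal O_{X,0}$, which is strictly henselian. Choose $b\ge1$ with $p\mid b+q$, and put
$$h=x_0^bx_1\cdots x_q,\qquad z=\{1+h,\ x_1/x_0,\dots,x_{q-1}/x_0\}.$$
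By Lemma 3.4(2), $z\in K_q(\mathcal O_{X,0})$. Since $\operatorname{dlog}h=\sum_{i=1}^q\operatorname{dlog}(x_i/x_0)$, we have
$$\omega:=\operatorname{dlog}_1z=\pm\frac{x_0^{b-1}}{1+h}\,\iota_\xi(dx_0\wedge\dots\wedge dx_q)\neq0,\qquad\xi=\sum_ix_i\frac{\partial}{\partial x_i}.$$
The vector field $\xi$ is tangent to every hyperplane through the origin, and $(q+1)$-forms restrict to zero on such a hyperplane. So $\omega$ restricts to zero on it. The same is then true of $\operatorname{dlog}_nz=\underline p^{n-1}\omega$.

Let $D=\{\ell_1\cdots\ell_e=0\}$, where $e>q$ and the $\ell_i$ are linear forms, any $q+1$ of which are independent. Then $D$ is SNC away from the origin. We have shown that $\operatorname{dlog}_nz$ lies in the stalk at the origin of the left side of (1).

Suppose it lies in the stalk of the right side, in any of the three topologies. Over $R$, the right side is generated by the images of symbols
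$$\{1+\ell_1\cdots\ell_ey,\ v_2,\dots,v_q\},$$
where $y\in R$ and each $v_k$ is a unit or one of the $\ell_i$, with no $\ell_i$ repeated. By Lemma 3.2, these symbols lie in $K_q(R,\mathfrak m^{e-q+1})$. Hence $\underline p^{n-1}\omega$ vanishes in $W_n\Omega^q_{R/\mathfrak m^{e-q+1}}$.

Apply Lemma 4.2 with $s=n-1$, the coordinates $x_i$, and the monomial ideal $\mathfrak m^{e-q+1}$. For large $e$ it gives
$$\omega\in\mathfrak m^{\lceil(e-q+1)/p^{n-1}\rceil-q}\,\Omega^q_R.$$
But $\omega$ is nonzero and does not depend on $e$. So this is false once $e$ is large enough. ∎

**Remark 7.1.** Corollary C also needs a hypothesis on the singularities. Let $p\ge11$, and let $A$ be the local ring at the origin of the cusp $y^2=x^3$ over $\mathbb F_p$. Write $x=w^2$ and $y=w^3$. The unit $u=1+w^p=1+x^{(p-3)/2}y$ is not a $p$-th power in $A$. However, in $\Omega^1_A$,
$$du=\tfrac12x^{(p-5)/2}(2x\,dy-3y\,dx),\qquad x^2(2x\,dy-3y\,dx)=y\,d(y^2-x^3)=0.$$
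So $\operatorname{dlog}:K_1(A)/p\to\Omega^1_A$ is not injective.

## 8. Proof of Theorem D

### The henselian case

The ring $R$ is a filtered colimit of henselizations of essentially smooth local rings. As in the proof of Theorem B, we may assume that it is one of them. Its residue field $k$ is then separably generated over $\mathbb F_p$, and lifts to $R$ by Hensel's lemma. Complete $t_1,\dots,t_e$ to a regular system of parameters $t_1,\dots,t_N$. This identifies $R$ with the henselization of $k[t_1,\dots,t_N]$ at the origin.

For $i\in[e]$, let $\pi_i$ be the $k$-endomorphism of $R$ that kills $t_i$ and fixes the other variables. These are commuting idempotents, and $\pi_i(x)\equiv x\pmod{t_i}$.

Put $G_\emptyset=K_*(R)$. For $S\ne\emptyset$, let $G_S\subset K_*(R)$ be the ideal generated by the elements
$$\sigma=\{1+t^{\mathbf 1_S}x\}\,\tau(\epsilon_Q),\qquad x\in R,\ Q\subset S.$$
We claim that
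$$(1-\pi_i)G_S\subset G_{S\cup\{i\}}\qquad(i\notin S).\tag{12}$$
For every $\kappa\in K_*(R)$ we have $(1-\pi_i)\kappa\in K_*(R,t_iR)$. This settles the case $S=\emptyset$. For $S\neq\emptyset$, write
$$(1-\pi_i)(\sigma\kappa)=(\sigma-\pi_i\sigma)\,\pi_i\kappa+\sigma\,(1-\pi_i)\kappa.$$
The first term lies in $G_{S\cup\{i\}}$, because
$$\frac{1+t^{\mathbf 1_S}x}{1+t^{\mathbf 1_S}\pi_ix}\in1+t^{\mathbf 1_S}t_iR.$$
For the second term, it suffices to treat $\{1-t_iy,\,1+t^{\mathbf 1_S}x\}\tau(\epsilon_Q)$ with $y\ne0$. By (3), this equals
$$\{1+t^{\mathbf 1_S}t_ixy,\ t_i\,y\,v\}\,\tau(\epsilon_Q)$$
for a unit $v$. Expand the second entry and apply Lemma 3.2 to $y$. The result lies in $G_{S\cup\{i\}}$, which proves (12).

Call $S\subset[e]$ *large* if $T^{\mathbf 1_S}\in\sqrt{I_j}$ for all $j$. Choose $c\ge1$ such that $T^{p^{c-1}\mathbf 1_S}\in\bigcap_jI_j$ for all large $S$. By Lemma 3.3(1), $p^cG_S\subset M_*$ for all large $S$.

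Now let $z\in K_q(R)$ vanish in every $K_q(R/I_jR)$. By Theorem B, $z=\mu+p^cz'$ with $\mu\in M_q$. Decompose
$$z'=\sum_{S\subset[e]}\ \prod_{i\in S}(1-\pi_i)\prod_{i\in[e]\setminus S}\pi_i\ z'.$$
By (12), the term indexed by $S$ lies in $G_S$.

If $S$ is not large, then some $I_j$ is contained in $(T_i:i\notin S)$. So $\prod_{i\in[e]\setminus S}\pi_i$ factors through $R/I_jR$, and it kills $z-\mu=p^cz'$. Since $K_q(R)$ has no $p$-torsion, it kills $z'$. Thus only large $S$ contribute to the sum. Hence $p^cz'\in M_q$, and $z\in M_q$. The reverse inclusion is part of Theorem B.

### Failure in the Zariski topology

Let $g\in\mathbb F_p[x]$ be an irreducible quadratic polynomial. Put
$$R=\mathbb F_p[x,y]_{(g,y)},\qquad t_1=y,\qquad t_2=y-g,\qquad I_j=(T_j).$$
Then $A=R/(t_1t_2)$ is the fibre product $A_1\times_{\mathbb F_{p^2}}A_2$, where $A_j=R/(t_j)\cong\mathbb F_p[x]_{(g)}$.

After inverting $p$, Quillen's $K$-theory $K^Q$ satisfies Milnor excision for $\mathbb F_p$-algebras [We]. So the following sequence is exact after inverting $p$:
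$$K^Q_3(A_1)\oplus K^Q_3(A_2)\to K^Q_3(\mathbb F_{p^2})\to K_2(A)\to K_2(A_1)\oplus K_2(A_2).$$
By localization, homotopy invariance and the vanishing of $K_2$ of finite fields [Qu], the map $K_3^Q(\mathbb F_p)\to K^Q_3(A_j)$ is surjective. So the first map has the same image as $K^Q_3(\mathbb F_p)$, a group of order $p^2-1$. Its target has order $p^4-1$. Its cokernel is therefore nonzero and of order prime to $p$.

Hence some class in $K_2(A)$ vanishes in both $K_2(A_j)$ and is not killed by any power of $p$. Lift it to $z\in K_2(R)$. By (5) and Lemma 3.2, $pM_2\subset K_2(R,t_1t_2R)$. So the image of $M_2$ in $K_2(A)$ is killed by $p$, and $z\notin M_2$. ∎
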